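\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\erm}{\mathrm{e}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\nx}[1]{\|#1\|_{\Xcal}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
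\newtheorem{rmq}[thm]{Remark}

\begin{document}

\title{\normalsize\bf Ergodic BSDE for the 2D Navier--Stokes equations with degenerate noise\\
and application to large time behaviour of HJB equation and to the turnpike property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} We solve ergodic backward stochastic differential equations (EBSDEs) whose forward process is the two-dimensional Navier--Stokes flow in the hypoelliptic regime of Hairer and Mattingly. The viscosity is arbitrary, and the noise may act on as few as four Fourier modes. For every driver that is Lipschitz in $z$ and suitably locally Lipschitz in the state, convex or not, the EBSDE has a unique Markovian solution. The solution of the BSDE with horizon $T$ equals $\lambda T+v(x)+L$ up to an error smaller than any negative power of $T$. The error is exponentially small when the $z$-gradient of the driver is Lipschitz. As applications, we solve the ergodic control problem and its Hamilton--Jacobi--Bellman equation, and we prove an exponential turnpike property with no smallness condition on the data.

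\section{Introduction}

This article is about the EBSDE
\begin{equation}\label{eq:EBSDE}
Y_t^x=Y_T^x+\int_t^T\{\psi(X_s^x,Z_s^x)-\lambda\}\,\drm s-\int_t^TZ_s^x\cdot\drm W_s,\qquad 0\leq t\leq T<\infty,
\end{equation}
when the forward process is a randomly stirred fluid. One looks for a real process $Y^x$, an $\IR^m$-valued process $Z^x$ and a constant $\lambda$. The ingredients are:
\begin{itemize}
\item a Brownian motion $W$ in $\IR^m$;
\item the vorticity $X^x$ of an incompressible fluid on the two-dimensional torus, which solves
\begin{equation}\label{eq:SDE}
\drm X_t^x=\{\nu\Delta X_t^x+B(X_t^x,X_t^x)\}\,\drm t+G\,\drm W_t,\qquad X_0^x=x\in H,
\end{equation}
where $H$ is the space of square integrable functions of mean zero, $\nu>0$, $B$ is the transport term, and $G$ sends $\IR^m$ onto the span of $m$ Fourier modes;
\item a driver $\psi:H\times\IR^m\to\IR$.
\end{itemize}

EBSDEs go back to Fuhrman, Hu and Tessitore \cite{FHT}, who assume that the forward drift is strictly dissipative. Debussche, Hu and Tessitore \cite{DHT} allow a bounded perturbation of such a drift, provided the noise is non-degenerate. In that setting Hu, Madec and Richou \cite{HMR} study the finite horizon equation
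\begin{equation}\label{eq:BSDE}
Y_t^{T,x}=g(X_T^x)+\int_t^T\psi(X_s^x,Z_s^{T,x})\,\drm s-\int_t^TZ_s^{T,x}\cdot\drm W_s,
\end{equation}
and show that $Y_0^{T,x}-\lambda T-Y_0^x$ converges exponentially fast. Hu and Lemonnier \cite{HL} obtain the same conclusion in finite dimension for an unbounded, multiplicative, invertible diffusion coefficient. Guatteri and Tessitore \cite{GT} treat concave drivers with degenerate noise, under structural conditions on the forward equation. See \cite{LLT,MZ} for recent work on path-dependent and weakly dissipative control problems.

Equation \eqref{eq:EBSDE} is the probabilistic form of the ergodic Hamilton--Jacobi--Bellman (HJB) equation
\begin{equation}\label{eq:EPDE}
\Lcal v(x)+\psi(x,G^*Dv(x))=\lambda,\qquad x\in H,
\end{equation}
where $\Lcal$ is the generator of \eqref{eq:SDE}. For stochastic Navier--Stokes equations, HJB equations in finite horizon are studied in \cite{DPD,GSS}. Large time results are known when the problem is linear: Hairer and Mattingly \cite{HM06,HM08} prove unique ergodicity and a spectral gap, and Nersesyan, Peng and Xu \cite{NPX} treat Feynman--Kac semigroups. For the deterministic equations, a turnpike property is known under smallness conditions \cite{Zam}. As far as we know, the nonlinear problem \eqref{eq:EBSDE}, \eqref{eq:EPDE} was open in the setting of \cite{HM06}. At small viscosity the flow is not contracting, and the noise need not reach its unstable directions.

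We prove that \eqref{eq:EBSDE} has a solution $Y^x=v(X^x)$, $Z^x=\zeta(X^x)$, that it is unique up to an additive constant in $v$, and that for some $L\in\IR$
\begin{equation}\label{eq:main}
\big|Y_0^{T,x}-\lambda T-v(x)-L\big|\leq C\varrho(T)\,\erm^{\eta\|x\|^2}.
\end{equation}
Here $\varrho(T)=(1+T)^{-N}$ for any $N$ when $\psi$ is merely Lipschitz in $z$, and $\varrho(T)=\erm^{-\kappa T}$ when $\nabla_z\psi$ is Lipschitz. In the second case, the optimally controlled flow is exponentially mixing. Finite horizon optimal flows stay exponentially close to its invariant law away from the two ends of the horizon.

Our starting point is the idea of \cite{HL}. Girsanov's theorem writes the difference of two solutions as an expectation for the forward equation with an unknown bounded drift. A Lyapunov function and irreducibility then give a coupling estimate that does not depend on this drift. In \cite{HL} the estimate holds for measurable test functions, because the noise is invertible. No such estimate is known for \eqref{eq:SDE}. Its substitute in \cite{HM06,HM08} is a gradient bound, whose proof differentiates the flow. That proof does not apply to the drift produced by Girsanov's theorem, which is only measurable.

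We avoid this obstruction in two ways. First, we apply the gradient bound only to the \emph{uncontrolled} flow, over a short time $\tau$. During this time the driver changes Lipschitz seminorms only by a multiple of $\sqrt\tau$, because BSDE estimates control increments of $Z$ in $\Lrm^2$. Second, our coupling estimate (Theorem \ref{thm:coupling}) needs no common minorising measure. It only asks that the test function have approximately the same quantile from all starting points in a ball. Using medians, we can then handle drivers that are not differentiable. The weighted oscillation seminorm is taken from \cite{HM11}, and the joint use of an oscillation and a Lipschitz seminorm follows \cite{HM08}.

As usual with BSDE methods, controls are bounded and act through the range of $G$. We do not know whether the exponential rate persists for all Lipschitz drivers.

Section 2 fixes the notation. Section 3 collects the estimates on the forward equation. The EBSDE is solved in Section 4, and \eqref{eq:main} is proved in Section 5. Section 6 contains the applications.

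\newcommand{\dummy}{}
\section{Notations}

We work on $(\IR/2\pi\IZ)^2$. The norm of $H$ is $\|\cdot\|$, so that $\|x\|\leq\|\nabla x\|$. With $\Kcal$ the Biot--Savart operator, $B(x,y)=-(\Kcal x\cdot\nabla)y$, and $\langle B(x,y),y\rangle=0$. The filtration $(\Fcal_t)$ is the augmented filtration of $W$. We write $\Pcal_t\phi(x)=\IE[\phi(X_t^x)]$ and $|Z|_{2,t}=(\int_0^t|Z_s|^2\drm s)^{1/2}$.

Let $E_0$ be the squared Hilbert--Schmidt norm of $G$. We set $\eta_0=\nu/(4E_0)$, fix $\eta\in(0,\eta_0/8]$, and define
\[
V(x)=\erm^{\eta\|x\|^2},\qquad D_j(x,y)=\big(V(x)\vee V(y)\big)^j\,\|x-y\|.
\]
For $\phi:H\to\IR$ and $\beta\in(0,1]$, put
\[
\osc_\beta(\phi)=\sup_{x,y}\frac{|\phi(x)-\phi(y)|}{2+\beta V(x)+\beta V(y)},\qquad
[\phi]_j=\sup_{x\neq y}\frac{|\phi(x)-\phi(y)|}{D_j(x,y)}.
\]
We abbreviate $\osc=\osc_1$. Then $\osc\leq\osc_\beta\leq\beta^{-1}\osc$ and $[\,\cdot\,]_3\leq[\,\cdot\,]_2$. If $N=\osc_\beta(\phi)$ is finite, the constant $c=\sup_x\{\phi(x)-N(1+\beta V(x))\}$ satisfies
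\begin{equation}\label{eq:center}
|\phi-c|\leq N(1+\beta V).
\end{equation}
The space $\Xcal$ consists of the functions for which the seminorm $\nx{\phi}=\osc(\phi)+[\phi]_2$ is finite. It contains the Lipschitz functions, the energy and the enstrophy $\|x\|^2$.

A constant $K\geq1$ is fixed throughout. We denote by $\Qcal_t$ the set of probabilities on $\Fcal_t$ with density
\[
\exp\Big(\int_0^t\gamma_s\cdot\drm W_s-\frac12\int_0^t|\gamma_s|^2\drm s\Big),\qquad \gamma\text{ progressively measurable},\ |\gamma|\leq K.
\]
We call $\gamma$ the drift. For $\IQ\in\Qcal_t$ we have $\IE^\IQ[(\drm\IP/\drm\IQ)^2]\leq\erm^{K^2t}$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:girs}
\IQ(A)\geq\erm^{-K^2t}\,\IP(A)^2,\qquad A\in\Fcal_t.
\end{equation}
Constants $C$ may change from line to line. They may depend on $\nu$, $G$, $\eta$, $K$ and on the constant $M$ of Section 4. Other dependences are indicated.

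\section{The SDE}

\begin{ass}\label{ass:SDE}
The operator $G$ maps the canonical basis of $\IR^m$ to non-zero multiples of the real Fourier modes indexed by a finite set $\mathcal Z_0\subset\IZ^2\setminus\{0\}$, where:
\begin{itemize}
\item $\mathcal Z_0=-\mathcal Z_0$, and $\mathcal Z_0$ generates the group $\IZ^2$;
\item two elements of $\mathcal Z_0$ have different Euclidean norms.
\end{itemize}
\end{ass}

This is the assumption of \cite{HM06}, and it is in force from now on. An example is $\mathcal Z_0=\{\pm(1,0),\pm(1,1)\}$. For each $x\in H$, equation \eqref{eq:SDE} has a unique adapted solution with paths in $C(\IR_+;H)\cap L^2_{\rm loc}(\IR_+;H^1)$. It is Markov and satisfies It\^o's formula for $\|X\|^2$ (see \cite[Chapter 2]{KS}). The next three propositions are classical; we give proofs in order to track the weights and the drift.

\begin{prop}\label{prop:moments}
Let $0<a\leq\eta_0$. Then
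\begin{align}
\IE\Big[\sup_{t\leq1}\exp\Big(a\|X_t^x\|^2+a\nu\int_0^t\|\nabla X_s^x\|^2\drm s\Big)\Big]&\leq C\erm^{a\|x\|^2},\label{eq:mom1}\\
\IE^\IQ\big[\erm^{a\|X_t^x\|^2}\big]&\leq C\exp\big(a\erm^{-\nu t/2}\|x\|^2\big),\qquad t\geq0,\ \IQ\in\Qcal_t.\label{eq:mom2}
\end{align}
In particular, with $t_0=2\log2/\nu$, there is $b\geq1$ such that
\begin{equation}\label{eq:lyap}
\IE^\IQ[V(X_t^x)]\leq\tfrac14V(x)+b,\qquad t\geq t_0,\ \IQ\in\Qcal_t.
\end{equation}
\end{prop}

\begin{proof}
Let $N_t=2a\int_0^t\langle X_s^x,G\,\drm W_s\rangle$, so that $\langle N\rangle_t\leq a\nu\int_0^t\|\nabla X_s^x\|^2\drm s$. By It\^o's formula, the exponent in \eqref{eq:mom1} is at most $a\|x\|^2+aE_0t+N_t-\langle N\rangle_t$. Since $\erm^{2N-2\langle N\rangle}$ is a supermartingale, $\IP(\sup\erm^{N-\langle N\rangle}>y)\leq y^{-2}$. This proves \eqref{eq:mom1}.

Next let $a_s=a\erm^{-\nu(t-s)/2}$ and $\Phi_s=\exp(a_s\|X_s^x\|^2)$. Under $\IQ$, the drift of $\Phi$ is at most
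\[
a_s\Phi_s\Big\{\Big(\frac\nu2-2\nu+2a_sE_0\Big)\|X_s^x\|^2+E_0+2K\sqrt{E_0}\,\|X_s^x\|\Big\}\leq a_s\Phi_sE_0\Big(1+\frac{K^2}\nu\Big).
\]
As $\int_0^ta_s\,\drm s\leq2a/\nu$, localisation and Fatou's lemma give \eqref{eq:mom2}. For $t\geq t_0$ we obtain $\IE^\IQ[V(X_t^x)]\leq CV(x)^{1/2}$, and \eqref{eq:lyap} follows.
\end{proof}

\begin{prop}\label{prop:stab}
If $j\in\{1,2,3\}$, $p\geq1$ and $pj\leq8$, then
\[
\Big\|\sup_{t\leq1}D_j(X_t^x,X_t^y)\Big\|_{L^p}\leq CD_j(x,y).
\]
\end{prop}

\begin{proof}
Put $\rho=X^x-X^y$. We have $\|\Kcal\rho\|_{L^\infty}\leq C\|\rho\|^{1/2}\|\nabla\rho\|^{1/2}$. Two applications of Young's inequality give
\begin{align*}
\frac12\frac{\drm}{\drm t}\|\rho\|^2&=-\nu\|\nabla\rho\|^2+\langle B(\rho,X^x),\rho\rangle\\
&\leq C\|\nabla X^x\|^{4/3}\|\rho\|^2\leq\big(C+\eta\nu\|\nabla X^x\|^2\big)\|\rho\|^2.
\end{align*}
The same holds with $y$ in place of $x$. Hence, for $t\leq1$,
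\[
D_j(X_t^x,X_t^y)\leq C\|x-y\|\sum_{z\in\{x,y\}}\exp\Big(j\eta\|X_t^z\|^2+j\eta\nu\int_0^t\|\nabla X_s^z\|^2\drm s\Big).
\]
Apply \eqref{eq:mom1} with $a=pj\eta$.
\end{proof}

\begin{prop}\label{prop:irr}
For all $R,r>0$ and all sufficiently large $T$, we have $\inf_{\|x\|\leq R}\IP(\|X_T^x\|\leq r)>0$.
\end{prop}

\begin{proof}
Let $h=GW$ and $U=X^x-h$. On the event $\{\sup_{[0,T]}|W|\leq\varepsilon\}$, the trigonometric polynomial $h$ is of size $C\varepsilon$ in $C^2$. For small $\varepsilon$, on this event,
\[
\frac12\frac{\drm}{\drm t}\|U\|^2=-\nu\|\nabla U\|^2+\langle\nu\Delta h+B(U+h,h),U\rangle\leq-\frac\nu2\|U\|^2+C\varepsilon.
\]
Thus $\|X_T^x\|^2\leq2R^2\erm^{-\nu T}+C\varepsilon$ on an event of positive probability that does not depend on $x$.
\end{proof}

The following theorem is the only deep result on \eqref{eq:SDE} that we use. It comes from the Malliavin calculus estimates of \cite[Section 4]{HM06}, and appears in this form in \cite[Section 5]{HM08}.

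\begin{thm}[Hairer--Mattingly]\label{thm:HM}
Let $\nu>0$ and let $G$ satisfy Assumption \ref{ass:SDE}. For all $a,\alpha>0$ there is $C_{a,\alpha}$ such that, for every $\phi\in C_b^1(H)$ and $x\in H$,
\[
\|D\Pcal_1\phi(x)\|\leq\erm^{a\|x\|^2}\Big(C_{a,\alpha}\sqrt{\Pcal_1[\phi^2](x)}+\alpha\sqrt{\Pcal_1[\|D\phi\|^2](x)}\Big).
\]
\end{thm}

\begin{cor}\label{cor:HM}
For all $\tau\in(0,1]$ and $\alpha>0$ there is $C_{\tau,\alpha}$ such that
\[
[\Pcal_\tau\phi]_j\leq\alpha[\phi]_j+C_{\tau,\alpha}\osc(\phi),\qquad\phi\in\Xcal,\ j\in\{2,3\}.
\]
\end{cor}

\begin{proof}
The process $t\mapsto\tau X_{\tau t}$ solves \eqref{eq:SDE} with $(\nu,G)$ replaced by $(\tau\nu,\tau^{3/2}G)$. The forced modes are the same. Hence Theorem \ref{thm:HM} holds with $\Pcal_\tau$ in place of $\Pcal_1$, with a constant depending on $\tau$.

By \eqref{eq:center} we may assume $|\phi|\leq2\osc(\phi)V$. Let $\Pi_n$ be the projection onto the first $n$ Fourier modes. Mollify the restriction of $\phi$ to $\Pi_nH$ at scale $n^{-2}$, multiply by a smooth cut-off between the radii $n$ and $2n$, and compose with $\Pi_n$. This gives $\phi_n\in C_b^1(H)$ converging pointwise to $\phi$, with
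\[
|\phi_n|\leq C\osc(\phi)V,\qquad\|D\phi_n\|\leq C([\phi]_j+\osc(\phi))V^j.
\]
Apply the theorem with $a=j\eta(1-\erm^{-\nu\tau/2})$ and a parameter $\alpha'$, and use \eqref{eq:mom2}. We get
\[
\|D\Pcal_\tau\phi_n\|\leq\big(C\alpha'[\phi]_j+C_{\tau,\alpha'}\osc(\phi)\big)V^j,
\]
where $C$ does not depend on $\alpha'$. Choose $\alpha'=\alpha/C$, integrate along segments (the function $V$ is convex), and let $n\to\infty$.
\end{proof}

We now state the coupling estimate. Let $\mathcal C$ be the ball $\{V\leq8b\}$. We call $\widetilde w$ a \emph{$t$-average} of $w$ if, for each $x$, there is $\IQ_x\in\Qcal_t$ with
\[
\widetilde w(x)=\IE^{\IQ_x}[w(X_t^x)].
\]
No regularity of $x\mapsto\IQ_x$ is required. By \eqref{eq:center} and \eqref{eq:mom2}, every $t$-average satisfies
\begin{equation}\label{eq:bdd}
\osc(\widetilde w)\leq C\osc(w),\qquad\text{with $C$ independent of }t.
\end{equation}

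\begin{thm}[Coupling estimate]\label{thm:coupling}
Let $t\geq t_0$ and $p\in(0,\frac12]$, and set $q=p^2\erm^{-K^2t}$ and $\beta=q/(2b)$. Let $w$ be measurable with $\osc(w)<\infty$. Suppose that $\theta\in\IR$ and $\varepsilon\geq0$ satisfy
\begin{equation}\label{eq:quantile}
\IP\big(w(X_t^x)\leq\theta+\varepsilon\big)\geq p\quad\text{and}\quad\IP\big(w(X_t^x)\geq\theta-\varepsilon\big)\geq p\qquad\text{for all }x\in\mathcal C.
\end{equation}
Then every $t$-average $\widetilde w$ of $w$ satisfies
\[
\osc_\beta(\widetilde w)\leq\Big(1-\frac q2\Big)\osc_\beta(w)+q\varepsilon.
\]
\end{thm}

\begin{proof}
Let $N=\osc_\beta(w)$. After subtracting the same constant from $w$ and $\theta$, we have $|w|\leq N(1+\beta V)$. Fix $x,y$ and put $s=V(x)+V(y)$.

If $s\geq8b$, then $q=2\beta b\leq\beta s/4$. Since also $q\leq\frac12$, \eqref{eq:lyap} gives
\[
\widetilde w(x)-\widetilde w(y)\leq N\Big(2+\frac{\beta s}4+2\beta b\Big)\leq N\Big(2+\frac{\beta s}2\Big)\leq\Big(1-\frac q2\Big)N(2+\beta s).
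\]

If $s<8b$, then $x,y\in\mathcal C$. The function $N(1+\beta V)-w$ is non-negative. It is at least $N-\theta-\varepsilon$ on $\{w\leq\theta+\varepsilon\}$, and by \eqref{eq:girs} the point $X_t^x$ lies in this set with $\IQ_x$-probability at least $q$. Arguing symmetrically at $y$, we find
\begin{align*}
\widetilde w(x)&\leq N\big(1+\tfrac\beta4V(x)+\beta b\big)-q(N-\theta-\varepsilon),\\
-\widetilde w(y)&\leq N\big(1+\tfrac\beta4V(y)+\beta b\big)-q(N+\theta-\varepsilon).
\end{align*}
The sum is $N(2-q+\beta s/4)+2q\varepsilon$, which is at most $\{(1-q/2)N+q\varepsilon\}(2+\beta s)$.
\end{proof}

\begin{cor}\label{cor:coupling}
For all $\delta,\tau>0$ there are a positive multiple $T$ of $\tau$ and $q,\beta\in(0,1)$ such that every $T$-average $\widetilde w$ of $w\in\Xcal$ satisfies
\[
\osc_\beta(\widetilde w)\leq\Big(1-\frac q4\Big)\max\big(\osc_\beta(w),\delta[w]_3\big).
\]
\end{cor}

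\begin{proof}
Choose $r\leq1$ with $\erm^{3\eta}r\leq\delta/4$. Then $|w(x)-w(0)|\leq\delta[w]_3/4$ for $\|x\|\leq r$. By Proposition \ref{prop:irr}, condition \eqref{eq:quantile} holds with $\theta=w(0)$ and $\varepsilon=\delta[w]_3/4$, for some $T$ and $p$ that do not depend on $w$.
\end{proof}

\section{The EBSDE}

The first assumption below is in force for the rest of the paper. The second is used only where it is mentioned.

\begin{ass}\label{ass:Lip}
There is $M\geq1$ such that, for all $x,y\in H$ and $z,z'\in\IR^m$:
\begin{itemize}
\item $|\psi(x,0)|\leq MV(x)$;
\item $|\psi(x,z)-\psi(x,z')|\leq K|z-z'|$;
\item $|\psi(x,z)-\psi(y,z)|\leq M\big(V(x)\vee V(y)+|z|\big)\|x-y\|$.
\end{itemize}
\end{ass}

\begin{ass}\label{ass:smooth}
The driver is differentiable in $z$, and
\[
|\nabla_z\psi(x,z)-\nabla_z\psi(y,z')|\leq M(\|x-y\|+|z-z'|).
\]
\end{ass}

We recall the a priori estimate of \cite[Proposition 3.2]{BDHPS}. Let $p\in[2,8]$. Let $(Y,Z)$, with $\sup|Y|\in L^p$, solve a BSDE on $[0,t]$, $t\leq1$, with terminal value $\xi$ and with generator bounded by $f_s+2K|Z_s|$. Then
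\begin{equation}\label{eq:apriori}
\Big\|\sup_{s\leq t}|Y_s|+|Z|_{2,t}\Big\|_{L^p}\leq C\,\Big\||\xi|+\int_0^tf_s\,\drm s\Big\|_{L^p}.
\end{equation}

Let $g$ be continuous with $\osc(g)<\infty$. By Proposition \ref{prop:moments} and \cite{PP,BDHPS}, equation \eqref{eq:BSDE} has a unique square integrable solution, and this solution is in $L^8$. We write
\[
S_Tg(x)=Y_0^{T,x}.
\]
Clearly $S_T(g+c)=S_Tg+c$ for constants $c$. For $g\in\Xcal$, the Markov property and uniqueness give $Y_t^{T,x}=S_{T-t}g(X_t^x)$ and $S_{t+s}g=S_tS_sg$ (see \cite{FT}).

\subsection{Existence of a solution}

\begin{lem}\label{lem:lin}
Let $\phi,\phi'$ be continuous, with $\osc(\phi)$ and $\osc(\phi')$ finite. Then:
\begin{enumerate}
\item $S_t\phi-S_t\phi'$ is a $t$-average of $\phi-\phi'$;
\item $S_t\phi$ is the sum of a $t$-average of $\phi$ and of a function bounded by $CtV$.
\end{enumerate}
In particular $\osc(S_t\phi)\leq C(\osc(\phi)+t)$.
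\end{lem}

\begin{proof}
Let $Z,Z'$ be the second components of the two solutions started at $x$. Set
\[
\gamma=\frac{\psi(X^x,Z)-\psi(X^x,Z')}{|Z-Z'|^2}\,(Z-Z')\,\mathbf 1_{Z\neq Z'}.
\]
Then $|\gamma|\leq K$. By Girsanov's theorem, the difference of the first components is a martingale under the measure with drift $\gamma$. This proves the first claim. The same computation with $Z'=0$ gives
\[
S_t\phi(x)=\IE^{\IQ_x}\Big[\phi(X_t^x)+\int_0^t\psi(X_s^x,0)\,\drm s\Big],
\]
and we conclude with \eqref{eq:mom2} and \eqref{eq:bdd}.
\end{proof}

The next lemma transfers Corollary \ref{cor:HM} to the nonlinear semigroup.

\begin{lem}\label{lem:LY}
There is $\tau\in(0,1]$ such that, for all $\phi\in\Xcal$ and $t\leq1$,
\begin{equation}\label{eq:LY1}
\nx{S_t\phi}\leq C(1+\nx\phi),\qquad[S_\tau\phi]_2\leq\tfrac12[\phi]_2+C(1+\osc(\phi)).
\end{equation}
Suppose moreover that Assumption \ref{ass:smooth} holds. Let $\phi'\in\Xcal$, $w=\phi-\phi'$ and $\Lambda=1+\nx\phi+\nx{\phi'}$. Then
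\begin{equation}\label{eq:LY2}
[S_t\phi-S_t\phi']_3\leq C([w]_3+\Lambda\osc(w)),\qquad[S_\tau\phi-S_\tau\phi']_3\leq\tfrac12[w]_3+C\Lambda\osc(w).
\end{equation}
\end{lem}

\begin{proof}
Fix $t\leq1$ and $x,y\in H$, and write $D_j=D_j(x,y)$. Let $(Y^x,Z^x)$ be the solution on $[0,t]$ with terminal value $\phi(X_t^x)$. For a quantity $A$ indexed by the starting point, let $\partial A=A^x-A^y$.

\medskip\noindent\textbf{Step 1: one terminal condition.} Adding a constant to $\phi$ does not change $Z$. So \eqref{eq:center}, \eqref{eq:mom1} and \eqref{eq:apriori} give
\[
\big\||Z^y|_{2,t}\big\|_{L^8}\leq C(1+\osc(\phi))V(y).
\]
The generator of $(\partial Y,\partial Z)$ is bounded by $K|\partial Z_s|+f_s$, where
\[
f_s=MD_1(X_s^x,X_s^y)+M|Z_s^y|\,\|\partial X_s\|.
\]
By Proposition \ref{prop:stab} and H\"older's inequality,
\[
\Big\|\int_0^tf_s\,\drm s\Big\|_{L^4}\leq C(1+\osc(\phi))D_2,\qquad\|\phi(X_t^x)-\phi(X_t^y)\|_{L^4}\leq C[\phi]_2D_2.
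\]
Therefore
\begin{equation}\label{eq:dZ}
\big\|\sup|\partial Y|+|\partial Z|_{2,t}\big\|_{L^4}\leq C(1+\osc(\phi)+[\phi]_2)D_2.
\end{equation}
With Lemma \ref{lem:lin}, this proves the first bound in \eqref{eq:LY1}.

Taking expectations in the BSDE gives
\[
S_t\phi(x)-\Pcal_t\phi(x)=\IE\int_0^t\psi(X_s^x,Z_s^x)\,\drm s.
\]
The increment of the right side between $x$ and $y$ is at most $K\sqrt t\,\IE|\partial Z|_{2,t}+\IE\int_0^tf_s\,\drm s$. Hence
\begin{equation}\label{eq:pert1}
[S_t\phi-\Pcal_t\phi]_2\leq C_1\sqrt t\,[\phi]_2+C(1+\osc(\phi)).
\end{equation}

\medskip\noindent\textbf{Step 2: two terminal conditions.} Let primes refer to $\phi'$, and put $\widehat Y=Y-Y'$ and $\widehat Z=Z-Z'$. The generator of $(\widehat Y^x,\widehat Z^x)$ is $\gamma^x\cdot\widehat Z^x$, with
\[
\gamma^x=\int_0^1\nabla_z\psi(X^x,Z'^x+u\widehat Z^x)\,\drm u.
\]
We have $|\gamma^x|\leq K$ and $|\partial\gamma|\leq M(\|\partial X\|+|\partial Z|+|\partial Z'|)$. From \eqref{eq:dZ} and \eqref{eq:apriori},
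\[
\big\||\partial\gamma|_{2,t}\big\|_{L^4}\leq C\Lambda D_2,\qquad\big\||\widehat Z^y|_{2,t}\big\|_{L^4}\leq C\osc(w)V(y).
\]
The generator of $(\partial\widehat Y,\partial\widehat Z)$ is bounded by $K|\partial\widehat Z_s|+\widehat f_s$, where $\widehat f=|\partial\gamma|\,|\widehat Z^y|$. The last display gives
\[
\Big\|\int_0^t\widehat f_s\,\drm s\Big\|_{L^2}\leq C\Lambda\osc(w)D_3.
\]
Note that this bound involves $\osc(w)$ and not $[w]_3$. Since $\|w(X_t^x)-w(X_t^y)\|_{L^2}\leq C[w]_3D_3$, we obtain
\[
\big\|\sup|\partial\widehat Y|+|\partial\widehat Z|_{2,t}\big\|_{L^2}\leq C([w]_3+\Lambda\osc(w))D_3.
\]
This is the first bound in \eqref{eq:LY2}. As in Step 1, it also yields
\begin{equation}\label{eq:pert2}
[S_t\phi-S_t\phi'-\Pcal_tw]_3\leq C_1\sqrt t\,[w]_3+C\Lambda\osc(w),
\end{equation}
after enlarging $C_1$. The constant $C_1$ does not depend on $\Lambda$.

\medskip\noindent\textbf{Step 3: choice of $\tau$.} Take $\tau$ with $C_1\sqrt\tau\leq\frac14$. Combine \eqref{eq:pert1} and \eqref{eq:pert2} with Corollary \ref{cor:HM} for $\alpha=\frac14$.
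\end{proof}

\begin{prop}\label{prop:unif}
For every $\phi\in\Xcal$, we have $\sup_{t\geq0}\nx{S_t\phi}\leq C(1+\nx\phi)$.
\end{prop}

\begin{proof}
Iterating \eqref{eq:LY1} and using Lemma \ref{lem:lin}, we find $C_2\geq1$, independent of $n$, such that
\[
[S_{n\tau}\phi]_2\leq2^{-n}[\phi]_2+C_2(\osc(\phi)+1+n\tau).
\]
Put $\delta=1/(4C_2)$, take $T,q,\beta$ from Corollary \ref{cor:coupling}, and let $\mathcal N(\phi)=\max(\osc_\beta(\phi),\delta[\phi]_2)$. The last display gives $\delta[S_T\phi]_2\leq\frac34\mathcal N(\phi)+C$. Corollary \ref{cor:coupling} and the second part of Lemma \ref{lem:lin} give $\osc_\beta(S_T\phi)\leq(1-q/4)\mathcal N(\phi)+C$. Thus
\[
\mathcal N(S_T\phi)\leq(1-q/4)\,\mathcal N(\phi)+C.
\]
The seminorm $\mathcal N$ is equivalent to $\nx\cdot$, so the claim holds at multiples of $T$. Intermediate times are covered by the first bound in \eqref{eq:LY1}.
\end{proof}

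\begin{prop}\label{prop:forget}
Let $\phi,\phi'\in\Xcal$ with $\nx\phi,\nx{\phi'}\leq\Lambda$, and put $w_t=S_t\phi-S_t\phi'$.
\begin{enumerate}
\item Under Assumption \ref{ass:smooth}, there are $C_\Lambda,\kappa_\Lambda>0$ such that
\[
\osc(w_t)\leq C_\Lambda\erm^{-\kappa_\Lambda t}\nx{\phi-\phi'}.
\]
\item In general, for every $N$ there is $C_{\Lambda,N}$ such that $\osc(w_t)\leq C_{\Lambda,N}(1+t)^{-N}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{prop:unif}, there is $\Lambda'\geq1$, depending only on $\Lambda$, such that $\nx{S_s\phi}+\nx{S_s\phi'}\leq\Lambda'$ for all $s$. By Lemma \ref{lem:lin}, $w_{s+t}$ is a $t$-average of $w_s$.

\medskip\noindent\textbf{Step 1: the smooth case.} Iterating \eqref{eq:LY2} and using \eqref{eq:bdd}, we get
\[
[w_{s+n\tau}]_3\leq2^{-n}[w_s]_3+C_3\osc(w_s),
\]
where $C_3\geq1$ depends on $\Lambda'$ but not on $s$ or $n$. Put $\delta=1/(4C_3)$, take $T,q,\beta$ from Corollary \ref{cor:coupling}, and let $\mathcal N(w)=\max(\osc_\beta(w),\delta[w]_3)$. As in the previous proof,
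\[
\mathcal N(w_{s+T})\leq(1-q/4)\,\mathcal N(w_s).
\]
With \eqref{eq:bdd}, this proves the first claim.

Applied to the driver $\psi=0$, and by homogeneity, it contains the linear estimate of \cite{HM08}:
\begin{equation}\label{eq:gap}
\osc(\Pcal_tf)\leq C\erm^{-\kappa_0t}\nx f,\qquad f\in\Xcal.
\end{equation}

\medskip\noindent\textbf{Step 2: a linear estimate for steep test functions.} Fix $A\geq1$. Iterating Corollary \ref{cor:HM} with time step $1$ and $\alpha=\erm^{-A}$ gives
\[
[\Pcal_nf]_2\leq\erm^{-An}[f]_2+C_A\osc(f).
\]
So, if $0\leq f\leq1$ and $[f]_2\leq\erm^{An}$, then $\nx{\Pcal_nf}\leq C_A$. By \eqref{eq:gap}, there is $t_A\geq t_0$, independent of $n$, such that all these functions satisfy
\begin{equation}\label{eq:steep}
|\Pcal_{n+t_A}f(x)-\Pcal_{n+t_A}f(0)|\leq\tfrac14,\qquad x\in\mathcal C.
\end{equation}

\medskip\noindent\textbf{Step 3: medians.} Fix $n\in\IN$ and $s\geq0$. Put $t=n+t_A$ and $\varepsilon=\Lambda'\erm^{-An}$. Let $\theta$ be a median of $w_s(X_t^0)$ under $\IP$, and set
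\[
f=\min\big(1,(w_s-\theta)_+/\varepsilon\big).
\]
Then $[f]_2\leq\erm^{An}$ and $\Pcal_tf(0)\leq\frac12$. By \eqref{eq:steep}, for $x\in\mathcal C$,
\[
\IP\big(w_s(X_t^x)>\theta+\varepsilon\big)\leq\Pcal_tf(x)\leq\tfrac34.
\]
The same argument applies to $\theta-w_s$. Hence \eqref{eq:quantile} holds for $w_s$ with $p=\frac14$. Let $q=\erm^{-K^2t}/16$ and $\beta=q/(2b)$. Theorem \ref{thm:coupling} gives, for every $s$,
\[
\osc_\beta(w_{s+t})\leq(1-q/2)\osc_\beta(w_s)+q\varepsilon.
\]
Iterating and using \eqref{eq:bdd}, we obtain, for every $T\geq0$,
\[
\osc(w_T)\leq C\Lambda'\Big(q^{-1}\exp\big(-\tfrac q2\lfloor T/t\rfloor\big)+\erm^{-An}\Big).
\]
For large $T$, choose $n=\lfloor\log T/(2K^2)\rfloor$. Then $q\geq c_AT^{-1/2}$ and $t\leq C_A\log T$, so the first term decays faster than any power of $T$. The second term is at most $C_AT^{-A/(2K^2)}$. Since $A$ is arbitrary, the second claim follows.
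\end{proof}

\begin{thm}[Existence of solutions to the EBSDE]\label{thm:exist}
There are $\lambda\in\IR$, $v\in\Xcal$ with $v(0)=0$, and a Borel function $\zeta:H\to\IR^m$ with the following property. For every $x$, the process $\zeta(X^x)$ is square integrable on $\Omega\times[0,T]$ for all $T$, and $(v(X^x),\zeta(X^x),\lambda)$ solves \eqref{eq:EBSDE}. Moreover $S_tv=v+\lambda t$.
\end{thm}

\begin{proof}
\textbf{Step 1: construction of $v$ and $\lambda$.} The family $(S_s0)_{s\geq0}$ is bounded in $\Xcal$. By Proposition \ref{prop:forget}, $\sup_s\osc(S_{t+s}0-S_t0)\to0$ as $t\to\infty$. Hence $S_t0-S_t0(0)$ converges, pointwise and for $\osc$, to some $v\in\Xcal$ with $v(0)=0$. By Lemma \ref{lem:lin} and \eqref{eq:bdd},
\[
\osc(S_sv-v)\leq C\osc(v-S_t0)+\osc(S_{s+t}0-v)\underset{t\to\infty}{\longrightarrow}0.
\]
So $S_sv=v+c(s)$ for a constant $c(s)$. The function $c$ is additive and locally bounded, hence $c(s)=\lambda s$.

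\medskip\noindent\textbf{Step 2: construction of $Z^x$.} The first component of the solution of \eqref{eq:BSDE} with $g=v$ is $v(X_t^x)+\lambda(T-t)$. So $v(X^x)$ and the second component solve \eqref{eq:EBSDE} on $[0,T]$. By uniqueness, the second components are consistent as $T$ varies, and they define $Z^x$.

\medskip\noindent\textbf{Step 3: Markovian representation.} Let $\zeta_n(x)=n\,\IE\int_0^{1/n}Z_s^x\,\drm s$, which is continuous in $x$ by \eqref{eq:dZ}. By the Markov property and uniqueness,
\[
\zeta_n(X_t^x)=\IE\Big[n\int_t^{t+1/n}Z_s^x\,\drm s\,\Big|\,\Fcal_t\Big].
\]
For almost every $t$, the time averages converge almost surely to $Z_t^x$. They are dominated by the Hardy--Littlewood maximal function in time of $|Z^x|\mathbf 1_{[0,T+1]}$ when $t\leq T$, and this function is square integrable. Thus $\zeta_n(X_t^x)\to Z_t^x$ almost surely, for almost every $t$. We set $\zeta=\lim_n\zeta_n$ where the limit exists, and $\zeta=0$ elsewhere.
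\end{proof}

\subsection{Uniqueness of the solution}

\begin{thm}[Uniqueness of $\lambda$]\label{thm:uniq1}
Suppose that $(Y',Z',\lambda')$ solves \eqref{eq:EBSDE} for some $x$, with $Z'$ square integrable on bounded time intervals and $|Y_t'|\leq cV(X_t^x)$ for a constant $c$. Then $\lambda'=\lambda$.
\end{thm}

\begin{proof}
The linearisation of Lemma \ref{lem:lin} gives $\IQ\in\Qcal_T$ such that
\[
(\lambda'-\lambda)T=\IE^\IQ[Y_T'-v(X_T^x)]-(Y_0'-v(x)).
\]
By \eqref{eq:mom2}, the right side is bounded in $T$.
\end{proof}

\begin{thm}[Uniqueness of $v$ and $\zeta$]\label{thm:uniq2}
Let $v'$ be continuous, with $\osc(v')<\infty$ and $v'(0)=0$. Suppose that, for every $x$, the triplet $(v'(X^x),Z'^x,\lambda')$ solves \eqref{eq:EBSDE}, with $Z'^x$ square integrable on bounded time intervals. Then $\lambda'=\lambda$, $v'=v$, and $Z'^x=\zeta(X^x)$ for $\drm t\otimes\drm\IP$-almost every $(t,\omega)$.
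\end{thm}

\begin{proof}
By Theorem \ref{thm:uniq1}, $\lambda'=\lambda$. Hence, for every $t$, the function $w=v'-v$ is a $t$-average of itself. Given $\varepsilon>0$, choose $r>0$ such that $|w(x)|\leq\varepsilon$ for $\|x\|\leq r$. By Proposition \ref{prop:irr}, \eqref{eq:quantile} holds with $\theta=0$ for some $t\geq t_0$ and $p>0$. Theorem \ref{thm:coupling} gives $\osc(w)\leq\osc_\beta(w)\leq2\varepsilon$. Therefore $w=0$. The martingale parts of the two equations then coincide.
\end{proof}

\section{Large time behaviour}

From now on, $(v,\zeta,\lambda)$ is the solution given by Theorem \ref{thm:exist}.

\begin{thm}\label{thm:LTB}
Suppose Assumptions \ref{ass:SDE} and \ref{ass:Lip} hold, and let $g\in\Xcal$. There is $L\in\IR$ such that, for every $N$, every $T\geq0$ and every $x\in H$,
\[
\big|Y_0^{T,x}-\lambda T-v(x)-L\big|\leq C_{g,N}(1+T)^{-N}V(x).
\]
If Assumption \ref{ass:smooth} also holds, there is $\kappa>0$ such that
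\[
\big|Y_0^{T,x}-\lambda T-v(x)-L\big|\leq C_g\,\erm^{-\kappa T}V(x).
\]
The constants $C_{g,N}$, $C_g$ and $\kappa$ depend on $g$ only through a bound on $\nx g$.
\end{thm}

\begin{proof}
Put $w_T=S_Tg-S_Tv=S_Tg-\lambda T-v$. By Proposition \ref{prop:forget}, $\osc(w_T)\leq\varrho(T)$, where $\varrho$ is a constant multiple of the announced rate. By \eqref{eq:center}, there are constants $c_T$ with $|w_T-c_T|\leq2\varrho(T)V$. Since $w_{T+s}$ is an $s$-average of $w_T$, \eqref{eq:mom2} gives
\[
|w_{T+s}(x)-c_T|\leq C\varrho(T)V(x),\qquad s\geq0.
\]
Taking $x=0$ shows that $w_t(0)$ has a limit $L$, and that $|L-c_T|\leq C\varrho(T)$. Hence $|w_T-L|\leq C\varrho(T)V$.
\end{proof}

\begin{rmq}
The forward equation enters only through Propositions \ref{prop:moments}, \ref{prop:stab} and \ref{prop:irr} and Corollary \ref{cor:HM}. The results therefore hold for any equation with these four properties. No convexity of $\psi$ has been used, so Hamiltonians of Isaacs type are allowed.
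\end{rmq}

\section{Application to optimal ergodic control and HJB equation}

\subsection{Optimal ergodic control and turnpike property}

Let $U$ be a compact metric space. A control is a progressively measurable $U$-valued process. We consider continuous functions $R:H\times U\to\IR^m$ and $\ell:H\times U\to\IR$ such that:
\begin{itemize}
\item $|R|\leq K$ and $|R(x,a)-R(y,a)|\leq M\|x-y\|$;
\item $|\ell(x,a)|\leq MV(x)$ and $|\ell(x,a)-\ell(y,a)|\leq MD_1(x,y)$.
\end{itemize}
For a control $a$, let $\IE^{a}$ denote expectation under the measure with drift $R(X^x,a)$. Under this measure, $X^x$ solves the Navier--Stokes equations with the additional force $GR(X^x,a)$. For $g\in\Xcal$, the costs are
\begin{align*}
J^T(x,a)&=\IE^a\Big[\int_0^T\ell(X_t^x,a_t)\,\drm t+g(X_T^x)\Big],\\
J(x,a)&=\limsup_{T\to\infty}\frac1T\,\IE^a\Big[\int_0^T\ell(X_t^x,a_t)\,\drm t\Big].
\end{align*}
The Hamiltonian
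\[
\psi(x,z)=\min_{a\in U}\{\ell(x,a)+z\cdot R(x,a)\}
\]
satisfies Assumption \ref{ass:Lip}. Let $\Gamma(x,z)$ be a Borel selection of minimisers, and put
\[
\bar a_t=\Gamma(X_t^x,\zeta(X_t^x)),\qquad\bar a_t^T=\Gamma(X_t^x,Z_t^{T,x}).
\]

A basic example is the minimisation of enstrophy. Here $U$ is the closed ball of radius $K$ in $\IR^m$, $R(x,a)=a$ and $\ell(x,a)=\|x\|^2+|a|^2/2$. Then $\nabla_z\psi(x,z)$ is the projection of $-z$ onto $U$, so Assumption \ref{ass:smooth} holds too.

\begin{thm}\label{thm:control}
For every $x\in H$,
\[
\min_aJ(x,a)=J(x,\bar a)=\lambda,\qquad\min_aJ^T(x,a)=J^T(x,\bar a^T)=Y_0^{T,x}.
\]
In particular, $\min_aJ^T(x,a)-\lambda T-v(x)$ converges to $L$ at the rates of Theorem \ref{thm:LTB}.
\end{thm}

\begin{proof}
Girsanov's theorem gives
\[
Y_0^{T,x}=\IE^a\Big[g(X_T^x)+\int_0^T\big\{\psi(X_t^x,Z_t^{T,x})-Z_t^{T,x}\cdot R(X_t^x,a_t)\big\}\,\drm t\Big]\leq J^T(x,a),
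\]
with equality for $a=\bar a^T$. Taking $g=v$, we get
\[
\lambda T+v(x)\leq\IE^a\Big[\int_0^T\ell(X_t^x,a_t)\,\drm t+v(X_T^x)\Big],
\]
with equality for $a=\bar a$. By \eqref{eq:mom2}, $\IE^a|v(X_T^x)|\leq CV(x)$. Divide by $T$ and let $T\to\infty$.
\end{proof}

The optimal feedback is only known to be measurable, so the results of \cite{HM08} do not apply to the closed loop equation. Its mixing follows instead from Proposition \ref{prop:forget}.

\begin{thm}[Exponential turnpike]\label{thm:turnpike}
Suppose that $\psi$ satisfies Assumption \ref{ass:smooth}. The Markov semigroup $\overline\Pcal_t\phi(x)=\IE^{\bar a}[\phi(X_t^x)]$ has a unique invariant probability $\mu$. There are $C_g,\kappa>0$ such that, for every $1$-Lipschitz function $\phi$ with $|\phi|\leq1$, every $x\in H$ and all $0\leq t\leq T$,
\begin{align*}
|\overline\Pcal_t\phi(x)-\mu(\phi)|&\leq C_g\,\erm^{-\kappa t}V(x),\\
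\big|\IE^{\bar a^T}[\phi(X_t^x)]-\mu(\phi)\big|&\leq C_g\big(\erm^{-\kappa t}+\erm^{-\kappa(T-t)}\big)V(x).
\end{align*}
\end{thm}

\begin{proof}
An affine function touching $\psi(x,\cdot)$ from above at $z$ has slope $\nabla_z\psi(x,z)$. So the drifts associated with $\bar a$ and $\bar a^T$ are
\[
\bar\gamma=\nabla_z\psi(X^x,\zeta(X^x)),\qquad\bar\gamma^T=\nabla_z\psi(X^x,Z^{T,x}).
\]

\noindent\textbf{Step 1: mixing.} Let $Z^\varepsilon$ be the second component of the solution on $[0,t]$ with terminal function $v+\varepsilon\phi$, where $0<\varepsilon\leq1$. Linearising as in Step 2 of Lemma \ref{lem:LY}, we have
\[
\varepsilon^{-1}\big(S_t(v+\varepsilon\phi)-S_tv\big)(x)=\IE^{\IQ^\varepsilon}[\phi(X_t^x)].
\]
Here $\IQ^\varepsilon\in\Qcal_t$ has a drift within $M|Z^\varepsilon-\zeta(X^x)|$ of $\bar\gamma$. By \eqref{eq:apriori}, applied on successive unit intervals, this difference tends to $0$ in $L^2(\drm s\otimes\drm\IP)$. The densities therefore converge in $L^1$, and the left side converges to $\overline\Pcal_t\phi(x)$.

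The first part of Proposition \ref{prop:forget} now gives $\osc(\overline\Pcal_t\phi)\leq C\erm^{-\kappa t}$. Likewise, \eqref{eq:LY2} shows that $\overline\Pcal_t\phi$ is continuous for $t\leq1$. With \eqref{eq:mom2},
\[
|\overline\Pcal_{t+s}\phi(x)-\overline\Pcal_t\phi(0)|\leq C\erm^{-\kappa t}V(x),\qquad s\geq0.
\]
So the laws of the controlled process are Cauchy for the bounded Lipschitz distance, which is complete on probabilities on $H$. They converge, at the stated rate, to a probability $\mu$ that does not depend on $x$. Continuity makes $\mu$ invariant, and convergence from every point makes it the only invariant probability.

\medskip\noindent\textbf{Step 2: comparison of the two optimal laws.} Let $w_r=S_rg-\lambda r-v$. Under the measure with drift $\bar\gamma$, the pair
\[
\big(w_{T-s}(X_s^x)-L,\ Z_s^{T,x}-\zeta(X_s^x)\big)
\]
solves a BSDE whose generator is bounded by $2K|Z_s^{T,x}-\zeta(X_s^x)|$. Apply \eqref{eq:apriori} under this measure on an interval $[s,s']\subset[0,T]$ of length at most one. By Theorem \ref{thm:LTB} and \eqref{eq:mom2}, after decreasing $\kappa$ if necessary,
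\[
\IE^{\bar a}\int_s^{s'}|Z_r^{T,x}-\zeta(X_r^x)|^2\drm r\leq C\,\IE^{\bar a}\big|w_{T-s'}(X_{s'}^x)-L\big|^2\leq C_g\,\erm^{-2\kappa(T-s')}V(x)^2.
\]
Sum these bounds over a partition of $[0,t]$ into unit intervals and one shorter interval. The relative entropy of the two measures on $\Fcal_t$ is then
\[
\frac12\,\IE^{\bar a}\int_0^t|\bar\gamma_r-\bar\gamma_r^T|^2\drm r\leq C_g\,\erm^{-2\kappa(T-t)}V(x)^2.
\]
Pinsker's inequality and Step 1 complete the proof.
\end{proof}

\subsection{Large time behaviour of the HJB equation}

We return to a general driver satisfying Assumption \ref{ass:Lip}. The function $u(t,x)=S_tg(x)$ is the probabilistic solution of
\begin{equation}\label{eq:HJB}
\partial_tu=\Lcal u+\psi(x,G^*Du),\qquad u(0,\cdot)=g.
\end{equation}
Since $v$ is only known to be locally Lipschitz, we interpret $G^*Dv$ through a quadratic covariation, in the spirit of \cite{FT}. We call $(v',\lambda')$ a \emph{mild solution} of \eqref{eq:EPDE} if $v'$ is continuous, $\osc(v')<\infty$, and there is a Borel function $\zeta'$ such that, for all $x$ and $t$:
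\begin{itemize}
\item $\IE\int_0^t|\zeta'(X_s^x)|^2\drm s<\infty$ and $\langle v'(X^x),W\rangle_t=\int_0^t\zeta'(X_s^x)\,\drm s$;
\item $v'(x)=\Pcal_tv'(x)+\int_0^t\Pcal_s[\psi(\cdot,\zeta')-\lambda'](x)\,\drm s$.
\end{itemize}

\begin{thm}
Equation \eqref{eq:EPDE} has exactly one mild solution that vanishes at $0$, namely $(v,\lambda)$. For every $g\in\Xcal$, the solution of \eqref{eq:HJB} satisfies
\[
\sup_{x\in H}\frac{|u(T,x)-\lambda T-v(x)-L|}{V(x)}=O(T^{-N})\qquad\text{for every }N.
\]
Under Assumption \ref{ass:smooth}, the left side is $O(\erm^{-\kappa T})$.
\end{thm}

\begin{proof}
Taking expectations and covariations in \eqref{eq:EBSDE} shows that $(v,\lambda)$ is a mild solution. Conversely, let $(v',\lambda')$ be a mild solution. By the Markov property,
\[
v'(X_t^x)+\int_0^t\{\psi(X_s^x,\zeta'(X_s^x))-\lambda'\}\,\drm s
\]
is a square integrable martingale. It is a stochastic integral with respect to $W$, and the covariation condition identifies its integrand as $\zeta'(X^x)$. So $(v'(X^x),\zeta'(X^x),\lambda')$ solves \eqref{eq:EBSDE}, and Theorem \ref{thm:uniq2} applies. The rates are those of Theorem \ref{thm:LTB}.
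\end{proof}

\end{document}
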